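\documentclass{amsart}
\usepackage{mathtools,amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}[1]{\overline{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hg}{\mathfrak{h}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Spin}{\mathsf{Spin}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\z}{\zeta}
\newcommand{\zb}{{\bar\zeta}}
\newcommand{\dg}{\dot\gamma}

\title{Hermitian manifolds with holomorphic geodesic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
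We classify the compact Hermitian manifolds on which the geodesic flow of some Gauduchon connection is holomorphic. They are exactly those whose Chern curvature is pair symmetric and has vanishing holomorphic sectional curvature. Their universal covers are products of a complex Lie group with copies of the complex seven-sphere $\Spin(7,1)/\G_2$. In particular, they are always balanced and Ricci-flat, and they are Chern flat up to complex dimension six.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,J,g)$ be a connected Hermitian manifold of complex dimension $n$. Its Chern connection $\nabla=\nabla^0$ and its Bismut connection $\nabla^2$ span the line $\{\nabla^s : s\in\R\}$ of \emph{Gauduchon connections} \cite{Gau97}. The compact manifolds on which one of these connections is flat are known. They are covered by complex Lie groups if $s=0$ \cite{Boo58}, and by Samelson spaces if $s=2$ \cite{WYZ20}. For all other values of $s$, Lafuente and Stanfield proved that they are K\"ahler \cite{LS22}.

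How much of the curvature has to vanish for such a description to hold? On a K\"ahler manifold it is enough that the \emph{holomorphic sectional curvature}
\[
 H(X)=|X|^{-4}\,\ip{R(X,\B X)X}{X},\qquad 0\neq X\in T^{1,0}M,
\]
be zero. For the Chern curvature $R$ of a general Hermitian metric this is no longer a matter of linear algebra, and an old conjecture predicted that compact Hermitian manifolds with $H\equiv0$ are Chern flat. This is true for $n=2$ \cite{BG85} and $n=3$ \cite{CL26,CZ26}. It also holds in every dimension for K\"ahler-like metrics \cite{Tan21}, for nilmanifolds \cite{LZ22}, in Fujiki's class \cite{QT26}, and when the real bisectional curvature vanishes \cite{Tan26}. However, Qin and Tian \cite{QT26} have recently found counterexamples in every dimension $n\geq7$. These are balanced, and all their Chern--Ricci curvatures vanish. The problem has thus become one of classification. The positive results just listed all conclude that the metric is flat, so they say nothing about what the other solutions look like.

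In this article we obtain such a classification, in all dimensions, when $R$ has the \emph{pair symmetry} $R_{i\bar jk\bar l}=R_{k\bar li\bar j}$ of a Riemannian curvature tensor. The condition has a simple geometric meaning: $R$ is pair symmetric with $H\equiv 0$ if and only if the geodesic flow of $\nabla$ acts on $T^{1,0}M$ by biholomorphisms (Lemma \ref{lem_equiv}). Besides complex Lie groups, just one space will appear. Let $\Lambda^2\C^8=\Lambda^2_{21}\oplus\Lambda^2_7$ be the decomposition under the spin representation of $\Spin(7)$, with projections $\pi_{21},\pi_7$, and set
\begin{equation}\label{eqn_sigma}
 \Sigma=\{x\in\C^8 : x_1^2+\dots+x_8^2=1\},\qquad
 g_\Sigma(X,X)=2\,|\pi_{21}(x\wedge X)|^2-2\,|\pi_7(x\wedge X)|^2 .
\end{equation}
Despite the minus sign, $g_\Sigma$ is a Hermitian metric. It is homogeneous under $\Spin(7,1)$ and has compact quotients (Lemma \ref{lem_model}). Our main result is:

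\begin{thmintro}\label{thm_A}
The Chern connection of a compact Hermitian manifold has holomorphic geodesic flow if and only if the universal cover is holomorphically isometric to a product
\begin{equation}\label{eqn_product}
 \G\times(\Sigma,c_1g_\Sigma)\times\dots\times(\Sigma,c_kg_\Sigma),\qquad k\geq0,\quad c_i>0,
\end{equation}
where $\G$ is a simply connected complex Lie group, possibly trivial, with a left-invariant Hermitian metric. For $s\neq0$, the geodesic flow of $\nabla^s$ is holomorphic if and only if the metric is K\"ahler and flat.
\end{thmintro}

The assertion about $s\neq0$ is elementary, and the substance of the theorem lies in the Chern case. In terms of curvature it reads as follows. Recall that a \emph{Brody curve} is a non-constant holomorphic map $\C\to M$ with bounded derivative.

\begin{thmintro}\label{thm_B}
For a compact Hermitian manifold, the following are equivalent:
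\begin{enumerate}
 \item $H\equiv0$ and the Chern curvature is pair symmetric;
 \item $H\leq0$ and the vectors tangent to Brody curves are dense in $T^{1,0}M$;
 \item the universal cover is holomorphically isometric to a product \eqref{eqn_product}.
\end{enumerate}
\end{thmintro}

Nothing is assumed here about the torsion, the Ricci curvature, the symmetries or the topology of $M$. In particular, the dimension $7$ and the special features of the examples in \cite{QT26} are forced within this class:

\begin{corintro}\label{cor_C}
Let $(M,J,g)$ be as in Theorem \ref{thm_B}. Then $g$ is balanced and locally homogeneous, its four Chern--Ricci curvatures vanish, and its restricted Chern holonomy group is $\mathsf{SO}(7)^k$. If $n\leq6$, or if $M$ is aspherical, then $g$ is Chern flat. If $n=7$ and $g$ is not Chern flat, then $M=\Gamma\backslash\Spin(7,1)/\G_2$ for a cocompact lattice $\Gamma$, and a finite cover of $M$ is an $S^7$-bundle over a closed hyperbolic $7$-manifold.
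\end{corintro}

Theorem \ref{thm_A} contains Boothby's theorem \cite{Boo58}. It is also a Hermitian counterpart of the theorem of Cartan and Schouten \cite{CS26}, by which the irreducible Riemannian spaces with a flat metric connection of non-zero skew torsion are the compact simple Lie groups and $S^7$. The action of $\Spin(7,1)$ on $\Sigma$ and the resulting compact quotients are due to Kobayashi and Yoshino \cite{KY05}. The existence of non-flat compact solutions of $H\equiv0$ in dimension $7$ is due to \cite{QT26}, and we claim no priority for the metric $g_\Sigma$. What is new is that there are no other building blocks.

Compactness cannot be replaced by completeness. For $n\geq2$, straight lines have constant speed for the complete metric $|dz|^2+|z\wedge dz|^2$ on $\C^n$. Its geodesic flow is therefore holomorphic, but it is not Ricci-flat.

We stress that we do not settle the conjecture in dimensions $4$, $5$ and $6$ without the pair symmetry. This symmetry is not a local consequence of $H\equiv0$: the only non-zero curvature components of the metric $(1-|w|^2)^2|dz|^2+(1+|z|^2)^2|dw|^2$ on $\{|w|<1\}\subset\C^2$ are $R_{2\bar21\bar1}=-R_{1\bar12\bar2}=2$. We do not know whether it is automatic on compact manifolds. By Theorem \ref{thm_B}, this is the only question left in order to classify all compact solutions of $H\equiv0$.

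Let us outline the proof. The main step is to show that $g$ is Ricci-flat, and we do this by a dynamical argument rather than by a Bochner formula. The geodesic flow extends to an action of $\C$, whose Jacobian along each orbit is the square of a function of the form $\sum\pm|f_a|^2$, with finitely many entire functions $f_a$. Since the total volume is preserved, the Wronskians of the $f_a$ are constant, and the Jacobian is a trigonometric polynomial. Its frequencies turn out to be holomorphic $1$-forms, and they are shown to vanish by looking at a point where they are longest. Once $g$ is Ricci-flat, holomorphic tensors are parallel, and this splits the universal cover according to the holonomy. On a non-flat factor the holonomy is a full orthogonal group and the torsion is a vector cross product, so the dimension is $7$. This last step relies on the skew-torsion holonomy theorem \cite{OR12,Nag13}, much as in the proof of the Cartan--Schouten theorem by Agricola and Friedrich \cite{AF10}. Holonomy systems were applied to the Chern connection by Ni and Zheng \cite{NZ23}, under the assumption that its torsion and curvature are parallel.

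\section{Preliminaries}\label{sec_prelim}

From now on $TM$ denotes the holomorphic tangent bundle, $X,Y,Z,W$ are vectors of type $(1,0)$, and $\ip{\cdot}{\cdot}$ is the Hermitian product, linear in its first argument. Repeated indices are summed. We write $T$ for the torsion of $\nabla$ and $T_X:=T(X,\cdot)$. In holomorphic coordinates, with $\nabla_{\partial_i}\partial_k=\Gamma_{ik}^l\partial_l$, we have
\begin{equation}\label{eqn_coords}
 T_{ik}^l=\Gamma_{ik}^l-\Gamma_{ki}^l,\qquad
 R(\partial_i,\B{\partial_j})\partial_k=-(\B{\partial_j}\Gamma_{ik}^l)\,\partial_l .
\end{equation}
The curvature has type $(1,1)$, and its components $R_{i\bar jk\bar l}=\ip{R(\partial_i,\B{\partial_j})\partial_k}{\partial_l}$ satisfy $\B{R_{i\bar jk\bar l}}=R_{j\bar il\bar k}$. The form
\[
 \eta(X):=\tfrac12\tr T_X
\]
is a constant multiple of the $(1,0)$-part of the Lee form, so $g$ is balanced if and only if $\eta=0$. Every holomorphic section $u$ of a tensor bundle satisfies
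\begin{equation}\label{eqn_bochner}
 (\partial\bar\partial|u|^2)(Y,\B Y)=|\nabla_Yu|^2-\ip{R(Y,\B Y)u}{u}.
\end{equation}

The Gauduchon connections are given by $\nabla^s_XY=\nabla_XY-\frac s2T_XY$ and $\nabla^s_{\B X}Y=\nabla_{\B X}Y+\frac s2T_X^*Y$. Hence the geodesic flow of $\nabla^s$ is generated by $\xi_s+\B{\xi_s}$, where
\[
 \xi_s=X^i\frac{\partial}{\partial z^i}-\Big(\Gamma_{ik}^lX^iX^k+\tfrac s2\,(T_X^*X)^l\Big)\frac{\partial}{\partial X^l}.
\]
This flow is holomorphic precisely when $\xi_s$ is a holomorphic vector field on $TM$.

\begin{lem}\label{lem_equiv}
On any Hermitian manifold the following are equivalent:
\begin{enumerate}
 \item the geodesic flow of $\nabla$ is holomorphic;
 \item $R(X,\B Y)Z=-R(Z,\B Y)X$ for all $X,Y,Z$;
 \item $R(X,\B X)X=0$ for all $X$;
 \item $H\equiv0$ and $R$ is pair symmetric;
 \item there is a torsion-free holomorphic connection whose complex geodesics have constant speed.
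\end{enumerate}
For $s\neq0$, the geodesic flow of $\nabla^s$ is holomorphic if and only if $g$ is K\"ahler and flat.
\end{lem}

\begin{proof}
By \eqref{eqn_coords}, both (1) and (2) say that $\Gamma_{ik}^l+\Gamma_{ki}^l$ is holomorphic, and (3) is equivalent to (2) by polarisation. If (2) holds, then $R_{i\bar jk\bar l}$ is skew in $i,k$ and, by conjugation, in $j,l$. This gives (4). Conversely, $H\equiv0$ means that $R_{i\bar jk\bar l}+R_{k\bar ji\bar l}+R_{i\bar lk\bar j}+R_{k\bar li\bar j}=0$, which under pair symmetry is (2). Along a complex geodesic $\gamma(\z)$ of a torsion-free holomorphic connection with symbols $\hat\Gamma$, we have $\partial_\z|\dg|^2=\ip{(\Gamma-\hat\Gamma)(\dg,\dg)}{\dg}$. This vanishes for all geodesics exactly when $\hat\Gamma$ is the symmetric part of $\Gamma$. Thus (5) is equivalent to (1).

Finally, $T_X^*X$ has bidegree $(1,1)$ in $X$. If $s\neq0$ and $\xi_s$ is holomorphic, this term vanishes, and so $T=0$. Then $\xi_s=\xi_0$, and $R(X,\B Y)Z$ is both symmetric and skew in $X,Z$. The converse is clear.
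\end{proof}

We say that the curvature is \emph{skew} when these five conditions hold. \emph{Until the end of the proof of Proposition \ref{prop_unique}, $(M,J,g)$ is compact and has skew curvature.} Then
\[
 D_XY:=\nabla_XY-\tfrac12T(X,Y),\qquad D_{\B X}Y:=\nabla_{\B X}Y
\]
is a torsion-free holomorphic connection, whose curvature $R^D$ is a holomorphic tensor. Also, by \eqref{eqn_coords},
\begin{equation}\label{eqn_dbarT}
 (\nabla_{\B Y}T)(X,Z)=-2R(X,\B Y)Z.
\end{equation}
The holomorphic vector field $\xi:=\xi_0$ annihilates $|X|^2$. It therefore integrates to a holomorphic action $\Phi_\z$ of $\C$ on $TM$ which preserves norms. Its orbits are the velocities $\dg$ of the complex geodesics $\gamma(\z)=\exp(\z X)$ of $D$, and $\nabla_\z\dg=\nabla_\zb\dg=0$. Along such a geodesic we consider the endomorphisms
\[
 \tau:=\tfrac12T_{\dg},\qquad F:=R(\dg,\B{\dg}),\qquad K:=R^D(\cdot,\dg)\dg .
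\]

\begin{lem}\label{lem_ode}
Along every complex geodesic,
\[
 \nabla_\z\tau=-\tau^2-K,\qquad \nabla_\zb\tau=-F,\qquad \nabla_\z F=-2F\tau .
\]
\end{lem}

\begin{proof}
Since $R$ has no $(2,0)$-part,
\[
 R^D(Y,X)=\tfrac12(\nabla_XT)_Y-\tfrac12(\nabla_YT)_X-\tfrac12T_{T(Y,X)}+\tfrac14[T_Y,T_X].
\]
Applying this to $X$ gives $-\frac12(\nabla_XT)_XY-\frac14T_X^2Y$, which is the first identity. The second is \eqref{eqn_dbarT}. As $\nabla_\zb K=0$, these two yield $[F,\tau]=[\nabla_\z,\nabla_\zb]\tau=-\nabla_\z F-F\tau-\tau F$, and the third follows.
\end{proof}

For $X\in T_pM$, let $E(\z)\colon T_pM\to T_{\gamma(\z)}M$ be the $D$-parallel transport along $\gamma(\z)=\exp(\z X)$. The Gram matrix $E^*E$ depends only on $\z X$, and we denote it by $G(\z X)$.

\begin{lem}\label{lem_gram}
There are entire maps $C,S\colon T_pM\to\operatorname{End}(T_pM)$, depending only on $D$, such that
\begin{equation}\label{eqn_gram}
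 G(X)=\big(C+\tfrac12T_XS\big)^*\big(C+\tfrac12T_XS\big)-S^*R(X,\B X)S .
\end{equation}
If $D$ is flat then $C=S=\operatorname{Id}$. In particular, $g$ is real analytic, and it is determined by $D$ and the values of $g,T,R$ at one point.
\end{lem}

\begin{proof}
We have $\nabla_\z E=\tau E$ and $\nabla_\zb E=0$. By Lemma \ref{lem_ode},
\begin{equation}\label{eqn_dG}
 \partial_\z G=E^*\tau E,\qquad \partial_\z\partial_\zb G=E^*(\tau^*\tau-F)E,\qquad \partial_\z^2G=-Gk,
\end{equation}
where $k=E^{-1}KE$ is holomorphic in $(\z,X)$. The last equation and its adjoint form a closed linear system for $G,\partial_\z G,\partial_\zb G,\partial_\z\partial_\zb G$. Thus $G$ is determined by the values of these four quantities at $\z=0$. Let $C(\z),S(\z)$ be the holomorphic solutions of $U''=-Uk$ with $C(0)=S'(0)=\operatorname{Id}$ and $C'(0)=S(0)=0$. With these matrices, the right-hand side of \eqref{eqn_gram} solves the same system with the same initial values. Now put $\z=1$. For the last assertion, note that $\exp$ is a holomorphic chart near $0\in T_pM$, in which $E$ is a holomorphic frame.
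\end{proof}

\section{Vanishing of the Ricci curvature}\label{sec_ricci}

This section is devoted to the proof of

\begin{thm}\label{thm_ricci}
A compact Hermitian manifold with skew curvature is balanced, and all its Chern--Ricci curvatures vanish.
\end{thm}

We will study the positive function $\delta:=\det G$ on $TM$. By \eqref{eqn_dG} and Lemma \ref{lem_ode},
\begin{equation}\label{eqn_delta}
 \partial_\z\log\delta(\z X)=\eta(\dg),\qquad \partial_\z\partial_\zb\log\delta(\z X)=-\tr F .
\end{equation}
Since $R_{i\bar jk\bar l}$ is skew in $i,k$ and in $j,l$, its four contractions agree up to sign. So it is enough to prove that $\delta\equiv1$.

The function $\delta$ has three basic properties. First, it is a cocycle:
\begin{equation}\label{eqn_cocycle}
 \delta\big((\z+\z')X\big)=\delta(\z\,\Phi_{\z'}X)\,\delta(\z'X).
\end{equation}
Second, by \eqref{eqn_gram} it has \emph{finite rank}. That is, on each $T_pM$ it is a sum of at most $N_0$ products $f_1\B{f_2}$ with $f_1,f_2$ entire, where $N_0$ depends only on $n$. Third, its square is the Jacobian of the flow. Indeed, the natural volume form $\nu$ of $TM$ has density $(\det g)^2$ in the coordinates $(z,X)$, so
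\[
 \operatorname{div}_\nu\xi=2\,\Gamma_{il}^lX^i-(\Gamma_{li}^l+\Gamma_{il}^l)X^i=2\eta(X),
\]
and $\Phi_\z^*\nu=\delta(\z X)^2\,\nu$. The bundle $BM$ of closed unit balls is compact and invariant. Hence
\begin{equation}\label{eqn_mass}
 \int_{BM}\delta(\z X)^2\,d\nu(X)=\nu(BM)\qquad\text{for all }\z\in\C.
\end{equation}
We also set $m_{ab}(X):=\partial_\z^a\partial_\zb^b|_{\z=0}\,\delta(\z X)$. This is a real analytic function on $TM$, and a polynomial of bidegree $(a,b)$ on each fibre.

The next two lemmas are close in spirit to Luecking's theorem on Toeplitz operators of finite rank \cite{Lue08}, although we will not need that result.

\begin{lem}\label{lem_trig}
For almost every $X\in BM$, the function $j(\z)=\delta(\z X)$ is a trigonometric polynomial:
\[
 j(\z)=\sum_k c_k\,e^{\lambda_k\z-\B{\lambda_k\z}},
\]
a finite sum with $c_k\neq0$ and pairwise distinct $\lambda_k\in\C$.
\end{lem}

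\begin{proof}
By \eqref{eqn_mass} and Fatou's lemma, for almost every $X$ there are radii $r_m\to\infty$ such that the averages of $j^2$ over the discs $\{|\z|<r_m\}$ are bounded. Fix such an $X$. By \eqref{eqn_cocycle} and compactness,
\begin{equation}\label{eqn_derbound}
 |\partial_\z^a\partial_\zb^bj|=|m_{ab}(\Phi_\z X)|\,j\leq C_{ab}\,j .
\end{equation}
Write $j=\sum_{i=1}^N\pm|f_i|^2$ with linearly independent entire functions $f_i$. For $A=(a_1,\dots,a_N)$, let $W_A=\det\big(f_i^{(a_l)}\big)$. Then
\[
 |W_A|^2=\big|\det\big(\partial_\z^{a_l}\partial_\zb^{a_{l'}}j\big)_{l,l'}\big|\leq C_A\,j^N .
\]
So the subharmonic function $|W_A|^{4/N}$ has bounded averages over our discs. By the mean value inequality it is bounded, and $W_A$ is constant. The usual Wronskian $W_{(0,\dots,N-1)}$ is non-zero. By Cramer's rule, the $f_i$ therefore solve a linear differential equation with constant coefficients.

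It follows that the derivatives of $j$ span a finite-dimensional space. We decompose it into joint generalised eigenspaces of $\partial_\z$ and $\partial_\zb$. Each of these contains an exponential $e^{\lambda\z+\mu\zb}$. If it is not spanned by this exponential, it also contains its product with a polynomial of degree one. By \eqref{eqn_derbound}, all these functions have bounded mean square over our discs. This forces $\mu=-\B\lambda$ and excludes the polynomials of degree one.
\end{proof}

\begin{lem}\label{lem_linear}
There are a non-empty open set $U\subset M$, nowhere vanishing smooth functions $c_k$ on $U$, and smooth $(1,0)$-forms $\alpha_k$ on $U$, pairwise distinct at each point, such that
\begin{equation}\label{eqn_linear}
 \delta(X)=\sum_k c_k(p)\,e^{\alpha_k(X)-\B{\alpha_k(X)}}\qquad\text{for all } p\in U,\ X\in T_pM .
\end{equation}
\end{lem}

\begin{proof}
Call $X$ \emph{good} if the conclusion of Lemma \ref{lem_trig} holds for it. In this case
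\begin{equation}\label{eqn_moments}
 m_{ab}=\sum_k c_k\,\lambda_k^a\,(-\B{\lambda_k})^b\qquad\text{for all }a,b\geq0,
\end{equation}
and the number of terms is the rank of the infinite matrix $(m_{ab})$. For every $X$ this rank is at most $N_0$. Let $r$ be its maximum over the interior of $BM$. It is attained on an open set, hence at some good vector $X_0$.

Put $A_0=(m_{ab})_{0\leq a,b<r}$ and $A_1=(m_{a+1,b})_{0\leq a,b<r}$. By Vandermonde's determinant, at a good vector of rank $r$ the matrix $A_0$ is invertible, the $\lambda_k$ are the eigenvalues of $A_1A_0^{-1}$, and the $c_k$ are determined by the $\lambda_k$ and by $m_{00},\dots,m_{r-1,0}$. These prescriptions define real analytic functions $\lambda_k,c_k$ on a neighbourhood $\mathcal O$ of $X_0$, with the $\lambda_k$ distinct and the $c_k$ non-zero. We take $\mathcal O$ connected, with connected fibres over its projection $U$. Good vectors are dense, so \eqref{eqn_moments} holds on all of $\mathcal O$.

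Now fix $p\in U$. Let $\delta(X,\B Y)$ be the extension of $\delta|_{T_pM}$ which is holomorphic in $X$ and antiholomorphic in $Y$. Near a point $X=Y$ of $\mathcal O\cap T_pM$, extend $c_k$, $\lambda_k$ and $\mu_k:=-\B{\lambda_k}$ in the same way. Then \eqref{eqn_moments} gives
\begin{equation}\label{eqn_polarised}
 \delta(\z X,\B{\z'Y})=\sum_k c_k(X,\B Y)\,e^{\lambda_k(X,\B Y)\z}\,e^{\mu_k(X,\B Y)\B{\z'}},\qquad \z,\z'\in\C .
\end{equation}
Fix $Y$. Since $\delta$ has finite rank, the left-hand sides lie in a finite-dimensional space of functions of $\z'$ which does not depend on $X$ or $\z$. Varying $\z$, we see that this space contains each $e^{\mu_k(X,\B Y)\B{\z'}}$. It can contain only finitely many exponentials, so $\mu_k$ does not depend on $X$. Setting $\z=0$ in \eqref{eqn_polarised}, we find that $c_k$ does not depend on $X$ either. By symmetry, $\lambda_k$ and $c_k$ do not depend on $Y$.

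Finally, the derivative of the left-hand side of \eqref{eqn_polarised} at $\z=0$ is linear in $X$. Hence $\lambda_k$ is the restriction of a linear form $\alpha_k$. This proves \eqref{eqn_linear} on $\mathcal O$, and it extends to the whole fibres by analyticity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ricci}]
We keep the notation of the previous proof, and assume that $U$ is a ball. A positive trigonometric polynomial has positive mean, so one of the frequencies vanishes, say $\alpha_0=0$. Insert \eqref{eqn_linear} into \eqref{eqn_cocycle} and compare coefficients. For $X\in\mathcal O\cap T_pM$ and small $\z'$ we obtain
\[
 \alpha_k(\Phi_{\z'}X)=\alpha_k(X),\qquad
 c_k(\exp\z'X)\,\delta(\z'X)=c_k(p)\,e^{\alpha_k(X)\z'-\B{\alpha_k(X)\z'}} .
\]
Differentiating at $\z'=0$ gives
\[
 (D_{\B X}\alpha_k)(X)=0,\qquad (D_X\alpha_k)(X)=0,\qquad d\log c_k+\eta+\B\eta=\alpha_k-\B{\alpha_k}.
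\]
These identities are polynomial in $X$, so they hold on all of $TU$. The first shows that $\alpha_k$ is holomorphic. The third shows that $\alpha_k-\B{\alpha_k}=d\log(c_k/c_0)$ is closed, and hence so is $\alpha_k$. With the second, we get $D\alpha_k=0$. Write $\alpha_k=dw_k$. Since $\sum_k c_k=\delta(0)=1$, the function $f=1/c_0$ satisfies
\begin{equation}\label{eqn_f}
 f=\sum_k b_k\,e^{w_k-\B{w_k}},\qquad df=f\,(\eta+\B\eta),
\end{equation}
for some non-zero constants $b_k$.

Lift $U$ to the universal cover $\tilde M$. As $D$ is analytic, its holonomy on $\tilde M$ equals its local holonomy \cite[Ch.~II, \S10]{KN}. So the $\alpha_k$ extend to $D$-parallel forms on $\tilde M$, which remain pairwise distinct at every point. Their primitives $w_k$ extend too, and by analyticity \eqref{eqn_f} holds on all of $\tilde M$. In particular, $f$ has no zeros, and $\delta(X)=f(\exp X)/f(p)$ for $X\in T_p\tilde M$, by \eqref{eqn_delta}. Thus \eqref{eqn_linear} holds at every point of $\tilde M$, with non-zero coefficients. Since $\delta$ comes from $M$, the deck transformations permute the $\alpha_k$. Consequently $\max_k|\alpha_k|$ attains its supremum $\ell$ on $\tilde M$.

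Suppose that $\ell>0$. Say $|\alpha_1|=\ell$ at $p$, and choose a unit vector $X\in T_p\tilde M$ with $\alpha_1(X)=\ell$. Along $\gamma(\z)=\exp(\z X)$ we have $|\dg|=1$ and $\alpha_1(\dg)=\ell$. So every point of $\gamma$ is a maximum point of $|\alpha_1|^2$, at which $\alpha_1=\ell\,\ip{\cdot}{\dg}$. There, by \eqref{eqn_bochner} and pair symmetry,
\[
 0\geq(\partial\bar\partial|\alpha_1|^2)(Y,\B Y)\geq\ell^2\,\ip{R(Y,\B Y)\dg}{\dg}=\ell^2\,\ip{FY}{Y}\qquad\text{for all }Y .
\]
By \eqref{eqn_delta}, $\log\delta(\z X)$ is subharmonic on $\C$. It is bounded above by \eqref{eqn_linear}, so it is constant.

On the other hand, $|\alpha_k|\leq\ell$ at $p$ for all $k$. By the equality case of the Cauchy--Schwarz inequality, $\alpha_k(X)=\ell$ only for $k=1$. Hence the non-zero frequency $\ell$ occurs in $\delta(\z X)$ with a non-zero coefficient, a contradiction. Therefore $\ell=0$ and $\delta\equiv1$.
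\end{proof}

Taking the trace of \eqref{eqn_bochner}, we now have
\begin{equation}\label{eqn_sub}
 g^{i\bar j}\partial_i\B{\partial_j}\,|u|^2=|\nabla u|^2
\end{equation}
for every local holomorphic tensor $u$. By the maximum principle, \emph{every holomorphic tensor on $M$ is $\nabla$-parallel}.

\section{Splitting of the universal cover}\label{sec_split}

Let $\hg$ be the complexified holonomy algebra of $\nabla$. Decompose $T\tilde M=V_0\oplus V_1\oplus\dots\oplus V_k$ into orthogonal parallel subbundles, so that $\hg$ acts trivially on $V_0$, and irreducibly and non-trivially on the others.

\begin{prop}\label{prop_split}
This decomposition is induced by a holomorphic isometry $\tilde M\simeq \G\times N_1\times\dots\times N_k$, where $\G$ is a complex Lie group with a left-invariant Hermitian metric.
\end{prop}

\begin{proof}
If $X\in V_i$ and $Z\in V_j$ with $i\neq j$, then $R(X,\B Y)Z=-R(Z,\B Y)X$ lies in $V_i\cap V_j=0$. By the symmetries of $R$, it follows that $R=R_1+\dots+R_k$, where $R_i$ has all four arguments in $V_i$. By the Ambrose--Singer theorem, $\hg=\hg_1\oplus\dots\oplus\hg_k$, where $\hg_i$ acts only on $V_i$, and $R_i\not\equiv0$. Each $\hg_i$ is irreducible, and it is trace-free by Theorem \ref{thm_ricci}. Hence it is semisimple. The $V_i$ are pairwise non-isomorphic $\hg$-modules, so the deck group permutes them. After replacing $M$ by a finite cover, we may assume that they are defined on $M$.

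Consider the parallel subbundle
\[
 \mathcal P:=\{A\in\Lambda^2T^*M\otimes TM : A(X,\cdot)\in\hg\text{ for all }X\},
\]
and write
\begin{equation}\label{eqn_T0T1}
 T=T^0+T^1,\qquad T^0\perp\mathcal P,\quad T^1\in\mathcal P .
\end{equation}
By \eqref{eqn_dbarT} we have $\nabla_{\B Y}T\in\mathcal P$. So $T^0$ is holomorphic, hence parallel, hence $\hg$-invariant.

We claim that the only non-zero components of $T$ are of the form $V_i\times V_i\to V_i$ with $0\leq i\leq k$. This holds for $T^1$, by the argument just used for $R$. In a non-zero component of the invariant tensor $T^0$, no index $i\geq1$ can occur exactly once. This leaves two cases to exclude.

A non-zero component $V_i\times V_i\to V_0$ would give an invariant symplectic form $\beta$ on $V_i$. Then $\beta(R_i(X,\B Y)Z,W)$ would be skew in $X,Z$ and symmetric in $Z,W$. It would thus vanish, contradicting $R_i\not\equiv0$.

By Schur's lemma, a component $V_0\times V_i\to V_i$ has the form $T(Z,Y)=\lambda(Z)Y$ for a parallel form $\lambda$ on $V_0$. The last identity of Lemma \ref{lem_ode} says that $(\nabla_XR)(X,\B X)=-R(X,\B X)T_X$. Take $X=Z+Y$ with $Z\in V_0$ and $Y\in V_i$, and keep the terms which are linear in $Z$. This gives $\nabla_ZR_i=-\lambda(Z)R_i$. Since $R_i$ is a Hermitian operator on $\Lambda^2V_i$, we get $Z|R_i|^2=-2\lambda(Z)|R_i|^2$. At a maximum point of $|R_i|^2$ it follows that $\lambda=0$. As $\lambda$ is parallel, the claim is proved.

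The Levi-Civita connection is obtained from $\nabla$ by adding the contorsion. By the claim, it preserves each $V_i$, and de Rham's theorem splits $\tilde M$ isometrically. The $V_i$ are holomorphic subbundles, so the splitting is holomorphic. The factor tangent to $V_0$ is complete and simply connected, and $\nabla$ is flat with parallel torsion there. A parallel frame on it consists of complete holomorphic vector fields with constant structure coefficients. So this factor is a complex Lie group with a left-invariant metric.
\end{proof}

\section{The non-flat factors}\label{sec_factors}

Let $N$ be one of the factors $N_i$, of dimension $m$. We write $V$ and $\hg$ for $V_i$ and $\hg_i$, and keep the same notation for the restrictions of our tensors and connections to $N$. The deck group of the finite cover chosen above acts on $N$ by holomorphic isometries, with a compact fundamental domain. Our goal is

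\begin{prop}\label{prop_unique}
We have $m=7$ and $\hg=\so(7,\C)$. Up to scaling, $N$ is independent of $M$ and $i$. It is homogeneous, and the isotropy groups of its group of holomorphic isometries embed into $\G_2$.
\end{prop}

\begin{lem}\label{lem_notflat}
The connection $D$ is not flat on $N$.
\end{lem}

\begin{proof}
Suppose it is flat. Being complete, it identifies $N$ with the affine space $\C^m$, and by \eqref{eqn_gram} the metric has polynomial coefficients. The group $L$ of holomorphic isometries of $N$ preserves $D$. It is therefore a real algebraic group of affine maps. By Mostow's theorem \cite{Mos56}, it is the semidirect product of a reductive subgroup $L_r$ and its unipotent radical $L_u$. A reductive group of affine maps has a fixed point, so $L_r$ preserves the Hermitian product at some point.

The constant $(1,0)$-forms fixed by $L_u$ form a non-zero $L$-invariant space, on which $L$ acts through $L_r$. Thus $L$ acts unitarily on this space. For an orthonormal basis $\alpha_a$ of it, the function $\sum_a|\alpha_a|^2$ on $N$ is $L$-invariant, and so it attains a maximum. By \eqref{eqn_sub} and the strong maximum principle, the $\alpha_a$ are $\nabla$-parallel. This is impossible, because $V$ is irreducible and non-trivial.
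\end{proof}

\begin{lem}\label{lem_orth}
The algebra $\hg$ preserves a non-degenerate symmetric bilinear form on $V$.
\end{lem}

\begin{proof}
With the notation of \eqref{eqn_T0T1}, the connection
\[
 D'_X:=D_X+\tfrac12T^0_X=\nabla_X-\tfrac12T^1_X
\]
on $M$ is holomorphic, with torsion $T^0$. Since $T^1_X$ lies in the holonomy algebra, so do the values of its curvature $R'$, and every $\nabla$-parallel tensor is $D'$-parallel. This applies to the holomorphic tensors $T^0$ and $R'$, which are also $\hg$-invariant. By the Bianchi identities for $D'$, Nomizu's bracket \cite{Nom54}
\[
 [X,Y]=-R'(X,Y)-T^0(X,Y),\qquad X,Y\in V,
\]
extends the action of $\hg$ on $V$ to a Lie algebra structure on $\mathfrak g=\hg\oplus V$.

If $V$ is isomorphic as a module to a simple ideal of $\hg$, the Killing form of that ideal proves the lemma. Otherwise, $V$ and $\hg$ have no irreducible summand in common. The radical of $\mathfrak g$ meets $\hg$ trivially, so it is either $V$ or $0$. In the first case $[V,V]$ is a proper submodule of $V$, hence zero. Then $R'=0$ and $T^0=0$ on $N$, contradicting Lemma \ref{lem_notflat}. In the second case the Killing form of $\mathfrak g$ is non-degenerate. As $\hg$ is self-dual, $V$ is orthogonal to $\hg$, and the restriction to $V$ is the required form.
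\end{proof}

Let $B$ be the corresponding parallel form on $N$. By Schur's lemma we may normalise it so that $\ip XY=B(X,\sigma Y)$ for a parallel antilinear involution $\sigma$. This determines $B$ up to a constant of modulus one. We call a tensor \emph{real} if it is fixed by $\sigma$. The real vectors form a Euclidean space $V_\R$, on which the real holonomy algebra acts irreducibly. Set
\[
 \psi(X,Y,Z,W):=B\big(R(X,\B{\sigma Y})Z,W\big).
\]
This is skew in $Z,W$ because $\hg\subset\so(V,B)$, and it is skew in $X,Z$ and in $Y,W$ because the curvature is skew. So $\psi$ is a $4$-form, and it is real because $\B{R_{i\bar jk\bar l}}=R_{j\bar il\bar k}$.

We will use the following consequence of the skew-torsion holonomy theorem of Olmos--Reggiani \cite{OR12} and Nagy \cite{Nag13}: \emph{if a proper subalgebra $\mathfrak k\subsetneq\so(m)$ acts irreducibly on $\R^m$, then the $3$-forms $\theta$ such that $\iota_x\theta\in\mathfrak k$ for all $x\in\R^m$ form a space of dimension at most one.}

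\begin{lem}\label{lem_cross}
We have $m=7$ and $\hg=\so(7,\C)$. After rescaling $g$ and choosing $B$ suitably, $D$ is the Levi-Civita connection of $B$, it has constant curvature $1$, and $X\times Y:=\frac12T(X,Y)$ is a vector cross product for $B$. Moreover, $(\nabla_XT)_X=0$ for all $X$.
\end{lem}

\begin{proof}
At a point where $\psi\neq0$, the $3$-forms $\iota_Y\psi$ with $Y\in V_\R$ span a space of dimension at least four. Their contractions with real vectors lie in the real holonomy algebra. Hence $m\geq4$ and $\hg=\so(V,B)$.

For $m\geq4$ there are no invariant elements in $\Lambda^2V^*\otimes V$, so $T^0=0$ on $N$. Thus $T_X\in\so(V,B)$, and $D=D'$ preserves $B$. Its curvature is $\so(V,B)$-invariant, so it is that of a space form:
\[
 KY=\kappa\,\big(B(\dg,\dg)Y-B(\dg,Y)\dg\big).
\]
The constant $\kappa$ is non-zero by Lemma \ref{lem_notflat}. Changing the phase of $B$ and rescaling $g$, we arrange that $\kappa=1$.

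In the identity $\nabla_\z\tau=-\tau^2-K$, the left-hand side is skew with respect to $B$ and the right-hand side is symmetric. So both vanish. Hence $(\nabla_XT)_X=0$, and
\begin{equation}\label{eqn_cross}
 B(X\times Y,X)=0,\qquad B(X\times Y,X\times Y)=B(X,X)B(Y,Y)-B(X,Y)^2 .
\end{equation}
These identities make $\C\oplus V$ a composition algebra. Since $m\geq4$, Hurwitz's theorem \cite[Ch.~1]{SV00} gives $m=7$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_unique}]
Let $\varphi(X,Y,Z):=B(X\times Y,Z)$. We recall some standard linear algebra (see \cite{SV00,Bry87}). The $3$-forms satisfying \eqref{eqn_cross} form a single orbit $\mathcal Q$ of $\mathsf O(7,\C)$, of dimension $7$. The real ones form a single orbit of $\mathsf O(7)$, with stabiliser $\G_2$. For $\varphi\in\mathcal Q$, the tensor
\[
 \chi(X,Y,Z,W):=-\tfrac23\sum_{\mathsf{cyc}(X,Y,Z)}B\big((X\times Y)\times Z,W\big)
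\]
equals $\pm2*\!\varphi$, where $*$ is the Hodge star of $B$. Contraction with $\chi$ is an isomorphism $\Lambda^2V\to\Lambda^2V^*$.

By Lemma \ref{lem_cross}, $(\nabla_X\varphi)(Y,Z,W)$ is totally skew. The Bianchi identity
\[
 \sum_{\mathsf{cyc}}\big((\nabla_XT)(Y,Z)+T(T(X,Y),Z)\big)=0
\]
and \eqref{eqn_dbarT} therefore give
\begin{equation}\label{eqn_dphi}
 \nabla_Y\varphi=\iota_Y\chi,\qquad \nabla_{\B{\sigma Y}}\,\varphi=\iota_Y\psi .
\end{equation}
As $B$ is parallel and $\mathcal Q$ is a complex submanifold, both derivatives are tangent to $\mathcal Q$. The forms $\iota_Y\chi$ fill this $7$-dimensional tangent space. So $\iota_Y\psi=\iota_{AY}\chi$ for some linear map $A$. Contracting with $Y$ shows that $Y\wedge AY=0$ for all $Y$. Thus $A$ is a scalar, and $\psi$ is a multiple of $*\varphi$.

By analyticity, $\psi\neq0$ on a dense subset of $N$. At such points $\varphi$ is a complex multiple of a real form. The right-hand side of the second identity in \eqref{eqn_cross} is positive on independent real vectors, so the multiple is real. By continuity, $\varphi$ and $\chi$ are real everywhere. Since $\sigma$ is parallel, $\nabla_Y\varphi+\nabla_{\B Y}\varphi$ is then real for every $Y$. Replace $Y$ by $\sqrt{-1}\,Y$ with $Y$ real. By \eqref{eqn_dphi}, the form $\sqrt{-1}\,\iota_Y(\chi-\psi)$ is real, and hence $\psi=\chi$.

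We have shown that, at each point, $g$, $B$, $T$, $R$ and $R^D$ are given by universal formulas in terms of a real $\G_2$-form on $V_\R\simeq\R^7$. Let $N,N'$ be two such factors, normalised as in Lemma \ref{lem_cross}, and let $p\in N$, $p'\in N'$. Then there is a complex linear isomorphism $T_pN\to T_{p'}N'$ matching all these tensors. Both connections $D$ are complete and torsion-free, with parallel curvature. So this isomorphism is the differential of an affine biholomorphism $N\to N'$ \cite[Ch.~VI, \S7]{KN}, which is an isometry by Lemma \ref{lem_gram}. Taking $N'=N$ shows that $N$ is homogeneous. Finally, a holomorphic isometry fixing $p$ preserves $D$ and $T$, hence also $B$, $\sigma$ and $\varphi$. So its differential lies in $\G_2$.
\end{proof}

It remains to identify the factor. Recall that the real decomposition $\so(8)=\Lambda^2_{21}\oplus\Lambda^2_7$ is a symmetric pair. Let $\mathsf S\simeq\Spin(7,1)$ be the connected subgroup of $\mathsf{SO}(8,\C)$ with the dual Lie algebra $\Lambda^2_{21}\oplus\sqrt{-1}\,\Lambda^2_7$.

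\begin{lem}\label{lem_model}
Formula \eqref{eqn_sigma} defines a Hermitian metric with skew curvature on $\Sigma$. The group $\mathsf S$ acts transitively on it by holomorphic isometries, and it has compact quotients.
\end{lem}

\begin{proof}
The Hermitian form $|\pi_{21}A|^2-|\pi_7A|^2$ on $\so(8,\C)$ is a multiple of the Killing form evaluated on $A$ and its conjugate with respect to the Lie algebra of $\mathsf S$. So $g_\Sigma$ is $\mathsf S$-invariant.

Let $x\in\Sigma$ be a real point. Since $\Spin(7)$ is transitive on orthonormal pairs in $\R^8$, we have $|\pi_7(x\wedge X)|^2=\frac7{28}|X|^2$ for all $X\perp x$. Hence $g_\Sigma(X,X)=|X|^2$ at $x$. Moreover, both real summands $\Lambda^2_{21}$ and $\Lambda^2_7$ map $x$ onto $x^\perp\subset\R^8$, so the orbit $\mathsf S\cdot x$ is open. On this orbit $g_\Sigma$ is a homogeneous, hence complete, Riemannian metric. Since $g_\Sigma$ is smooth on all of $\Sigma$, the orbit has no boundary points. Thus it equals $\Sigma$.

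The isotropy group is closed in $\mathsf{SO}(7,\C)$ and preserves a Hermitian product, so it is compact. By \cite{Bor63}, $\mathsf S$ has a torsion-free cocompact lattice, and this acts freely and cocompactly on $\Sigma$. Finally, the geodesics of the holomorphic metric $\sum_a dx_a^2$ on $\Sigma$ satisfy $\ddot x\wedge x=0$. So $x\wedge\dot x$ is constant along them, and they have constant speed for $g_\Sigma$. By Lemma \ref{lem_equiv}, the curvature is skew.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_A}]
The case $s\neq0$ is part of Lemma \ref{lem_equiv}. A product \eqref{eqn_product} has skew curvature, by Lemma \ref{lem_model} and because $\G$ is Chern flat.

For the converse, first apply Propositions \ref{prop_split} and \ref{prop_unique} to a compact quotient of $\Sigma$. The quadric $\Sigma$ is homotopy equivalent to $S^7$. It is not a Lie group, because a simply connected Lie group with vanishing third cohomology is contractible. So it has a non-flat factor, and for dimension reasons it is equal to that factor. By Proposition \ref{prop_unique}, every non-flat factor of every compact manifold with skew curvature is then homothetic to $(\Sigma,g_\Sigma)$. Together with Proposition \ref{prop_split}, this gives \eqref{eqn_product}.
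\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_B}]
Items (1) and (3) are equivalent by Lemma \ref{lem_equiv} and Theorem \ref{thm_A}. They imply (2), since the non-constant complex geodesics are Brody curves. Assume (2), and let $f$ be a Brody curve. By \eqref{eqn_bochner},
\[
 \partial_\z\partial_\zb|f'|^2=|\nabla_\z f'|^2-\ip{R(f',\B{f'})f'}{f'}\geq|\nabla_\z f'|^2 .
\]
A bounded subharmonic function on $\C$ is constant, so $\nabla_\z f'=0$. As $\nabla_\zb f'=0$ too, we obtain $R(f',\B{f'})f'=0$. By density, $R(X,\B X)X=0$ for all $X$, and Lemma \ref{lem_equiv} gives (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_C}]
The first assertion follows from Theorems \ref{thm_A} and \ref{thm_ricci} and Proposition \ref{prop_unique}. If $n\leq6$, or if $\tilde M$ is contractible, then $k=0$ in \eqref{eqn_product}. If $n=7$ and $k\neq0$, then $\tilde M$ is homothetic to $\Sigma$. The isotropy group in $\mathsf S$ of a real point contains $\G_2\subset\Spin(7)$. By Proposition \ref{prop_unique}, it therefore equals $\G_2$, and $\mathsf S$ is the full group of holomorphic isometries. So $M=\Gamma\backslash\mathsf S/\G_2$ for a cocompact lattice $\Gamma$. By Selberg's lemma, $\Gamma$ has a torsion-free subgroup $\Gamma'$ of finite index. The corresponding cover of $M$ fibres over the hyperbolic manifold $\Gamma'\backslash\mathsf S/\Spin(7)$, with fibre $\Spin(7)/\G_2=S^7$.
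\end{proof}

\begin{thebibliography}{WYZ20}

\bibitem[AF10]{AF10} I.~Agricola and T.~Friedrich, \emph{A note on flat metric connections with antisymmetric torsion}, Differential Geom. Appl. \textbf{28} (2010), 480--487.

\bibitem[BG85]{BG85} A.~Balas and P.~Gauduchon, \emph{Any Hermitian metric of constant non-positive (Hermitian) holomorphic sectional curvature on a compact complex surface is K\"ahler}, Math. Z. \textbf{190} (1985), 39--43.

\bibitem[Boo58]{Boo58} W.~M. Boothby, \emph{Hermitian manifolds with zero curvature}, Michigan Math. J. \textbf{5} (1958), 229--233.

\bibitem[Bor63]{Bor63} A.~Borel, \emph{Compact Clifford--Klein forms of symmetric spaces}, Topology \textbf{2} (1963), 111--122.

\bibitem[Bry87]{Bry87} R.~L. Bryant, \emph{Metrics with exceptional holonomy}, Ann. of Math. (2) \textbf{126} (1987), 525--576.

\bibitem[CS26]{CS26} \'E.~Cartan and J.~A. Schouten, \emph{On Riemannian geometries admitting an absolute parallelism}, Proc. Akad. Wetensch. Amsterdam \textbf{29} (1926), 933--946.

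\bibitem[CL26]{CL26} S.~Chen and J.~Li, \emph{Compact balanced threefolds and LCK manifolds with constant holomorphic sectional curvature}, arXiv:2608.05598.

\bibitem[CZ26]{CZ26} S.~Chen and F.~Zheng, \emph{Hermitian threefolds with constant holomorphic sectional curvature}, arXiv:2609.39282.

\bibitem[Gau97]{Gau97} P.~Gauduchon, \emph{Hermitian connections and Dirac operators}, Boll. Un. Mat. Ital. B (7) \textbf{11} (1997), 257--288.

\bibitem[KN63]{KN} S.~Kobayashi and K.~Nomizu, \emph{Foundations of differential geometry, Vol.~I}, Interscience, 1963.

\bibitem[KY05]{KY05} T.~Kobayashi and T.~Yoshino, \emph{Compact Clifford--Klein forms of symmetric spaces---revisited}, Pure Appl. Math. Q. \textbf{1} (2005), 591--663.

\bibitem[LS22]{LS22} R.~A. Lafuente and J.~Stanfield, \emph{Hermitian manifolds with flat Gauduchon connections}, arXiv:2204.08170.

\bibitem[LZ22]{LZ22} Y.~Li and F.~Zheng, \emph{Complex nilmanifolds with constant holomorphic sectional curvature}, Proc. Amer. Math. Soc. \textbf{150} (2022), 319--326.

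\bibitem[Lue08]{Lue08} D.~H. Luecking, \emph{Finite rank Toeplitz operators on the Bergman space}, Proc. Amer. Math. Soc. \textbf{136} (2008), 1717--1723.

\bibitem[Mos56]{Mos56} G.~D. Mostow, \emph{Fully reducible subgroups of algebraic groups}, Amer. J. Math. \textbf{78} (1956), 200--221.

\bibitem[Nag13]{Nag13} P.-A. Nagy, \emph{Skew-symmetric prolongations of Lie algebras and applications}, J. Lie Theory \textbf{23} (2013), 1--33.

\bibitem[NZ23]{NZ23} L.~Ni and F.~Zheng, \emph{A classification of locally Chern homogeneous Hermitian manifolds}, arXiv:2301.00579.

\bibitem[Nom54]{Nom54} K.~Nomizu, \emph{Invariant affine connections on homogeneous spaces}, Amer. J. Math. \textbf{76} (1954), 33--65.

\bibitem[OR12]{OR12} C.~Olmos and S.~Reggiani, \emph{The skew-torsion holonomy theorem and naturally reductive spaces}, J. Reine Angew. Math. \textbf{664} (2012), 29--53.

\bibitem[QT26]{QT26} X.~Qin and Y.~Tian, \emph{Chern holomorphic sectional curvature: canonical ampleness, rigidity, and flatness counterexamples}, arXiv:2609.25762.

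\bibitem[SV00]{SV00} T.~A. Springer and F.~D. Veldkamp, \emph{Octonions, Jordan algebras and exceptional groups}, Springer, 2000.

\bibitem[Tan21]{Tan21} K.~Tang, \emph{Holomorphic sectional curvature and K\"ahler-like metric}, Sci. Sin. Math. \textbf{51} (2021).

\bibitem[Tan26]{Tan26} K.~Tang, \emph{Hermitian manifolds with constant holomorphic sectional curvature or real bisectional curvature}, arXiv:2609.14392.

\bibitem[WYZ20]{WYZ20} Q.~Wang, B.~Yang, and F.~Zheng, \emph{On Bismut flat manifolds}, Trans. Amer. Math. Soc. \textbf{373} (2020), 5747--5772.

\end{thebibliography}

\end{document}
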